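\documentclass[aps,prl,amsmath,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage{mathtools}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Special Slopes and Superpolynomial Run Times in Diabatic Quantum Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum annealing can solve some Hamming-symmetric problems on $n$ qubits in constant time by leaving the adiabatic limit. Brady and van Dam [Phys.\ Rev.\ A 95, 032335 (2017)] found numerically that, without a barrier, this speedup requires the cost function to have slope $\mu=1$, and that other slopes need time $\Theta(\sqrt n)$. They expected a similar loss in the presence of a barrier.

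We prove that the slopes with a constant run time form a finite set, and that this set has elements other than $1$. For all remaining slopes we prove the $\sqrt n$ law with its exact constant and extend the lower bound to barriers. We then show that the loss can be far larger than $\sqrt n$. There are barriers of width $n^\alpha$ that are crossed in constant time at the special slopes, while at every other slope a constant success probability takes time $e^{\Omega(n^\alpha)}$, whether or not the evolution is adiabatic. For slopes below $1$ this bound also holds when restarts are allowed.
\end{abstract}

\maketitle

Hamming-symmetric cost functions with a barrier are a standard test of quantum adiabatic optimization \cite{Farhi2000}. Most work on them estimates the spectral gap \cite{Reichardt,Kong,BradyGap,Braida}, which gives a sufficient run time through the adiabatic theorem \cite{Jansen}. A small gap does not make a long run time necessary. Muthukrishnan, Albash, and Lidar \cite{Muthukrishnan} observed numerically that several of these problems are solved by a diabatic evolution whose duration does not grow with the number of qubits $n$.

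Brady and van Dam \cite{Brady} tested this speedup by giving the cost function a slope $\mu$. Their simulations without a barrier indicated that a single qubit reaches its final ground state exactly only if $\mu=1$, and that all other slopes therefore need time $\Theta(\sqrt n)$. They expected barriers to behave similarly. The envelopes that they fitted follow from a large-time expansion \cite{Wiebe,BradyNear}, but such an expansion cannot exclude exact success at a finite time. Finite linear sweeps can be solved with parabolic cylinder functions \cite{Vitanov,Matus}, although to our knowledge the slopes with exact success have not been classified.

Lower bounds that hold outside the adiabatic limit are known for unstructured problems \cite{FarhiFail} and from speed limits \cite{GarciaPintos}. They apply to every schedule, so they cannot detect a slope that a different schedule would compensate, and tuned schedules are known to bypass small gaps \cite{Bapat,Werner}. We know of no earlier superpolynomial bound, valid at all run times, for a barrier problem that admits the diabatic speedup.

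Here we treat all run times of the linear schedule, with and without a barrier. The Hamiltonian is
\begin{equation}
\label{eq:H}
\hat H(s)=-(1-s)X+s\,[\mu W+b(W)],\qquad s=t/\tau,
\end{equation}
where $X=\frac12\sum_i\sigma_x^{(i)}$, $W=\frac12\sum_i(1-\sigma_z^{(i)})$ is the Hamming weight, $b$ is the barrier, and $\mu>0$. This is the model of Ref.~\cite{Brady} up to a bit flip, an energy shift, and a factor of two in time. The evolution starts from $\ket{+}^{\otimes n}$ and stays in the symmetric subspace.

Let $p_n(\tau)$ be the probability of ending in $\ket{0^n}$. As in Ref.~\cite{Brady} there are two measures of run time. One is the shortest time $\tau_p$ that reaches a fixed probability $p\in(0,1)$. The other is the expected time with restarts, $T_n=\min_{\tau\ge1}\tau/p_n(\tau)$, where $\tau\geq1$ excludes instantaneous guessing. We call a slope \emph{special} if, for $b=0$, a single qubit has $p_1(\tau_c)=1$ at some finite $\tau_c$. The set of special slopes is $\cS$. The letters $c$ and $C$ denote positive constants that may depend on $\mu$ and may change from line to line.

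Our first result is that
\begin{equation}
\label{eq:S}
\cS\text{ is finite and }\{1/\mu_*,1,\mu_*\}\subseteq\cS\subset(\tfrac12,2)
\end{equation}
for some $\mu_*>1$. The speedup is thus exceptional, as Ref.~\cite{Brady} concluded, but it is not confined to $\mu=1$. For $\mu\notin\cS$ and $b=0$ we obtain, as $n\to\infty$,
\begin{equation}
\label{eq:sharp}
\tau_p\sim\sqrt{\frac{c_un}{\ln 1/p}},\qquad T_n\sim\sqrt{2e\,c_un},
\end{equation}
with $c_u=(\mu-\mu^{-2})^2/4$.

Our second result confirms the expected loss of the speedup for small barriers of any shape. Let $\mu\notin\cS$. If $|b|\le h$ and $b$ vanishes for $W>2L$, where $h,L\ge1$, then
\begin{equation}
\label{eq:small}
p_n(\tau)\le Ch^2L\,\tau^2/n\qquad\text{for all }\tau\ge1 .
\end{equation}
For fixed $h$ and $L$, which includes the fixed plateau of Ref.~\cite{Muthukrishnan}, both run times are therefore $\Omega(\sqrt n)$. If instead $b$ is supported within $\sqrt n$ of $W=n/4$ and $\sum_wb(w)^2=o(\sqrt n)$, then $\tau_p$ still obeys Eq.~\ref{eq:sharp}.

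Our third result is that a larger barrier makes the loss superpolynomial. Take $L=\lceil n^\alpha\rceil$ and $h=n^\beta$ with
\begin{equation}
\label{eq:range}
0<\alpha<\beta,\qquad\alpha+4\beta<1 .
\end{equation}
Let $b$ be any function that lies in $[h/2,h]$ for $L<W\le2L$ and vanishes elsewhere. If $\mu\in\cS$, constant time suffices:
\begin{equation}
\label{eq:win}
p_n(\tau_c)\ge1-Cn^{-(1-\alpha-4\beta)/2}.
\end{equation}
If $\mu\notin\cS$ and $\mu<1$, then for large $n$ and \emph{all} $\tau$,
\begin{equation}
\label{eq:below}
p_n(\tau)\le(1+\tau)^2e^{-L}.
\end{equation}
If $\mu\notin\cS$, $\mu>1$, and also $2\beta>25\alpha$, then for large $n$ and all $\tau$,
\begin{equation}
\label{eq:above}
p_n(\tau)\le(1+\tau)^2e^{-L}+Cn^{-(2\beta-25\alpha)/8}.
\end{equation}
For example, with $\alpha=1/100$ and $\beta=1/5$, the time $\tau_p$ is $\cO(1)$ at finitely many slopes and $e^{\Omega(n^\alpha)}$ at all others, however close they are to $1$. For $\mu<1$ any $\alpha<1/5$ is possible, and Eq.~\ref{eq:below} with $p_n\le1$ gives $T_n\ge e^{L/2}/2$.

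We begin with one qubit and $b=0$. Put $\gamma=\arctan\mu$ and $a=\pi/2-\gamma$, and replace time by the angle $\theta\in[-a,\gamma]$ with $\tan(\theta+a)=s\mu/(1-s)$. Writing $\vartheta=\gamma-\theta$, the ground state is $\cos\frac\vartheta2\ket0+\sin\frac\vartheta2\ket1$ and the excited state is $\sin\frac\vartheta2\ket0-\cos\frac\vartheta2\ket1$. The gap is $g=\mu\sec\theta/\sqrt{1+\mu^2}$, and $d\theta/ds=\mu/g^2$. Up to a global phase, the amplitudes of the two states obey
\begin{gather}
\label{eq:z}
z_1'=\tfrac i2\kappa z_1+\tfrac12z_2,\qquad z_2'=-\tfrac i2\kappa z_2-\tfrac12z_1,\\
\kappa=\lambda\sec^3\theta,\qquad\lambda=\tau\mu^2(1+\mu^2)^{-3/2},\nonumber
\end{gather}
where primes denote $d/d\theta$. We write $\rho=1/\kappa$ and $\Phi(\theta)=\int_0^\theta\kappa$.

Let $A(\lambda,\gamma)=z_2(\gamma)$ for the solution with $z(-a)=(1,0)$, so that $p_1=1-|A|^2$. The function $A$ is holomorphic for $\lambda\in\mathbb C$ and $0<\Re\gamma<\pi/2$, and $A(0,\gamma)=-1/\sqrt2$. For real arguments, $A(-\lambda,\gamma)=\overline{A(\lambda,\gamma)}$. Since $\kappa$ is even, the propagator of Eq.~\ref{eq:z} satisfies
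\begin{equation}
\label{eq:mirror}
V(\theta_2,\theta_1)^{\mathsf T}=\sigma_zV(-\theta_1,-\theta_2)\sigma_z .
\end{equation}
Exchanging $a$ and $\gamma$ shows that $\cS$ is invariant under $\mu\to1/\mu$.

We will find the real zeros of $A$ by following its zeros at complex run times. Let $\gamma$ be real, $\Im\lambda\le0$, and $y=e^{-i[\Phi(\theta)+\Phi(a)]/2}z$. Then
\begin{equation}
\label{eq:y}
y_1'=\tfrac12y_2,\qquad y_2'=-i\kappa y_2-\tfrac12y_1 .
\end{equation}
The norm of $y$ does not increase, so $|y_1|\ge1-\pi/4>1/5$. We also have
\[
y_2(\theta)=-\frac12\int_{-a}^\theta e^{-i[\Phi(\theta)-\Phi(r)]}y_1(r)\,dr,
\]
where the exponential has modulus at most $1$. One integration by parts gives $y_2=\cO(|\lambda|^{-1})$ and hence $y_1=1+\cO(|\lambda|^{-1})$. The remaining integrand contains $\rho'y_1+\rho y_2/2$. Integrating its first term by parts again gives
\begin{equation}
\label{eq:asym}
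y_2=\tfrac i2\big[\rho(\theta)-\rho(a)e^{-i[\Phi(\theta)+\Phi(a)]}\big]+\cO(|\lambda|^{-2}),
\end{equation}
uniformly in $\theta$ and $\gamma$.

For real $\lambda$ this is the known expansion \cite{Wiebe,BradyNear}, with $\rho(\gamma)=1/\mu^2\tau$ and $\rho(a)=\mu/\tau$. It shows that $1-p_1\ge c_u/\tau^2-C/\tau^3$, and that $1-p_1\sim c_u/\tau^2$ along an arithmetic progression of run times. If $\mu\notin\cS$, then $1-p_1$ is also bounded away from zero on bounded ranges of $\tau$. We will see that $1\in\cS$, so $c_u>0$ and
\begin{equation}
\label{eq:miss}
1-p_1(\tau)\ge c/(1+\tau)^2\qquad(\mu\notin\cS).
\end{equation}
Eq.~\ref{eq:sharp} now follows from $p_n=p_1^n$, since $\tau e^{c_un/\tau^2}$ is smallest at $\tau^2=2c_un$.

For complex $\lambda$ we need two facts about the closed lower half plane.

(a) For each $\gamma_0<\pi/4$, the zeros of $A$ with $\Im\lambda\le0$ are bounded uniformly over $0<\gamma\le\gamma_0$.

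(b) For small enough $\gamma>0$ there are no such zeros.

Fact (a) holds because Eq.~\ref{eq:asym} gives $|2\lambda y_2(\gamma)|\ge\cos^3\gamma-\sin^3\gamma-\cO(|\lambda|^{-1})$. For (b), write $i\kappa=k\omega$ with $k=|\kappa|$, so that $|\omega|=1$ and $\Re\omega\ge0$. Using $1+\omega^2=2\omega\Re\omega$, Eq.~\ref{eq:y} gives
\begin{multline}
\label{eq:TK}
\big[k|y_2|^2+\Re(\omega\bar y_1y_2)\big]'\\
=k'|y_2|^2-2\Re\omega\,\big(|y_2'|^2-\tfrac14|y_2|^2\big).
\end{multline}
At a zero of $A$, the function $y_2$ vanishes at both ends of an interval of length $\pi/2$. Wirtinger's inequality then gives $\int|y_2'|^2\ge4\int|y_2|^2$, so integrating Eq.~\ref{eq:TK} yields
\begin{equation}
\label{eq:balance}
\int_{-a}^{\gamma}\sin\theta\,\sec^4\theta\,|y_2|^2\,d\theta\ge0 .
\end{equation}
Let $\gamma\le\pi/6$. By (a), $\lambda$ is bounded, and hence so is $y_2''$ on $[-\pi/4,\gamma]$. Since $|y_2'(\gamma)|\ge1/10$, there is a fixed $\epsilon>0$ such that $|y_2|\ge(\gamma-\theta)/20$ for $\gamma-\theta\le2\epsilon$. When $\gamma\le\epsilon$, the range $[-\epsilon,0]$ contributes a negative amount to Eq.~\ref{eq:balance} that is bounded away from zero. The only positive contribution comes from $[0,\gamma]$ and is $\cO(\gamma^2)$. This is impossible for small $\gamma$, which proves (b).

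Near $\mu=1$ the two terms of Eq.~\ref{eq:asym} almost cancel, and the exponentially small Landau-Zener amplitude matters. To keep it, we use the Bloch vector $u+iv=2\bar z_1z_2$, $f=|z_1|^2-|z_2|^2$. For $\lambda>0$ it rotates according to
\begin{equation}
\label{eq:bloch}
u'=\kappa v-f,\qquad v'=-\kappa u,\qquad f'=u .
\end{equation}
Put $x=\tan\theta$, $f=E(x)\cos\theta$, $u=f'$, and $v=E_{xx}/\lambda$. Then Eq.~\ref{eq:bloch} reduces to $E_{xxx}+\lambda^2[(1+x^2)E_x-xE]=0$. For $x>0$ one solution is
\begin{equation}
\label{eq:E}
E=\frac1{2\sqrt\pi}\int_0^\infty\frac{1-e^{-x^2r-B(r)}}{r^{3/2}}\,dr,
\end{equation}
where $B(r)=\frac\lambda2\arctan\frac{2r}\lambda$. To check this, let $\langle\cdot\rangle$ denote integration against $(\pi r)^{-1/2}e^{-x^2r-B}$. Then $E=\langle x^2+B_r\rangle$ and $E_x=x\langle1\rangle$. Since $\lambda^2(1-B_r)=4r^2B_r$, the left side of the differential equation is $x\langle4r^2(x^2+B_r)-6r\rangle$. This is the integral of a total derivative and vanishes.

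From now on $(u,v,f)$ denotes this particular solution. Substituting $r=q^2/x^2$ in $E_x$ shows that $E_x$ increases from
\[
P=e^{-\pi\lambda/4}
\]
to $1$. Hence $u(0)=P$, $v\ge0$, and $\int_0^{\pi/2}v\,d\theta\le1/\lambda$. Also $f>0$, and
\begin{equation}
\label{eq:D}
D\equiv1-f=\frac{\cos\theta}{2\sqrt\pi}\int_0^\infty e^{-x^2r}\,\frac{e^{-B}-e^{-r}}{r^{3/2}}\,dr .
\end{equation}
The integrand is positive and decreases with $x$, so $u=-D'\ge D\tan\theta>0$. As $x\to\infty$ we have $D=\cO(x^{-6})$ and $u,v\to0$. The solution is therefore a unit vector, namely the one that ends in the ground state at $\theta=\pi/2$. It satisfies
\begin{equation}
\label{eq:Dbound}
\tfrac12\rho^2\big(1-21\lambda^{-2}\cos^4\theta\big)\le D\le2\rho^2 .
\end{equation}
The lower bound follows from $e^{-B}-e^{-r}\ge e^{-r}(r-B)$ and $r-B\ge4r^3/3\lambda^2-16r^5/5\lambda^4$. For the upper bound, $\kappa D-v$ has derivative $\kappa'D\ge0$ and tends to zero, so $\kappa D\le v\le\sqrt{2D}$.

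Let $(u_o,v_o,Y)$ be the solution of Eq.~\ref{eq:bloch} that equals $(1,0,0)$ at $\theta=0$. It can be expressed through the first one. By Eq.~\ref{eq:z}, a spinor with Bloch vector $(u,v,f)$ is
\[
j=\frac{e^{i\Theta/2}\,(1+f,\ u+iv)}{\sqrt{2+2f}},\qquad\Theta'=\kappa+\frac v{1+f},
\]
and $(-\bar j_2,\bar j_1)$ is a second solution. Expanding $(1,1)/\sqrt2$ in these two at $\theta=0$ gives
\begin{equation}
\label{eq:Y}
Y=Pf+\sqrt{1-P^2}\,(v\sin\Theta-u\cos\Theta),
\end{equation}
if we choose $\Theta(0)=\arctan[uv/(1+f-u^2)]_{\theta=0}$.

Eq.~\ref{eq:bloch} is invariant under reversing both $\theta$ and $u$. Thus $Y$ is odd, and $f-PY$ is even because $u-Pu_o$ vanishes at $\theta=0$. If $A(\lambda,\gamma)=0$, then $V(\gamma,-a)$ is diagonal, so the third component of every solution takes the same value at $-a$ and at $\gamma$. Exact success therefore requires
\begin{equation}
\label{eq:cond}
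Y(\gamma)=-Y(a),\qquad(f-PY)\big|_a^\gamma=0 .
\end{equation}

We can now exclude $\mu\ge2$, where $a\le\arctan\frac12$ and $\gamma\ge\arctan2$. Eq.~\ref{eq:cond} gives $-2PY(a)=D(a)-D(\gamma)>0$. The Bloch vector turns at a rate of at most $\kappa+1$. So $Y'=u_o\ge\cos\Psi$ as long as $\Psi=\Phi+\theta\le\pi$, and in that range $Y\ge\int\cos\Psi\,d\Psi/(\kappa+1)\ge0$ because $\kappa$ increases. Hence $Y(a)<0$ requires $\pi<\Psi(a)\le0.521\lambda+0.464$, and so $\lambda>5.1$. Eq.~\ref{eq:Dbound} and the monotonicity of $D$ then give $D(a)\ge0.123/\lambda^2$ and $D(\gamma)\le0.016/\lambda^2$. Eq.~\ref{eq:Y} gives $-Y\le\sqrt{2D}$, so $0.869\,D(a)\le2P\sqrt{2D(a)}$. This means that
\[
0.35\le\lambda\sqrt{D(a)}\le3.26\,\lambda e^{-\pi\lambda/4}<0.31,
\]
which is false. By the symmetry of $\cS$, we conclude that $\cS\subset(\frac12,2)$.

To see that $\cS$ is finite, take any exact success with $\mu\ne1$. By Eq.~\ref{eq:cond} and Rolle's theorem, $u=Pu_o\le e^{-\pi\lambda/4}$ somewhere between $a$ and $\gamma$. In that range Eq.~\ref{eq:Dbound} gives $u\ge D\tan\theta\ge c/\lambda^2$ for $\lambda\ge5$, with an absolute constant $c$. So $\lambda$ is bounded by an absolute constant.

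Suppose now that $\cS$ were infinite. The real zeros of $A$ with $\gamma<\pi/4$ would accumulate at a point with $0<\gamma\le\pi/4$. They all lie in the complex analytic set
\[
Z=\big\{(\lambda,\gamma):A(\lambda,\gamma)=\overline{A(\bar\lambda,\bar\gamma)}=0\big\}.
\]
The non-isolated points of a proper analytic set in two variables form a closed analytic curve, and a holomorphic function that is not constant on any branch of a curve is an open map \cite{Chirka}. Call this curve $Z_1$. The coordinate $\gamma$ is not constant on a branch, since $A(0,\gamma)\ne0$. Hence the set of real $\gamma\in(0,\pi/4)$ over which $Z_1$ has a point is open and nonempty. At such a point both $\lambda$ and $\bar\lambda$ are zeros of $A$, and one of them is in the closed lower half plane. By (a) the set is also closed in $(0,\pi/4)$, so it is the whole interval. This contradicts (b).

It remains to find a special slope other than $1$. We evaluate Eq.~\ref{eq:Y} at $\theta=\pi/4$ for $4\le\lambda\le5.5$. Integrating Eq.~\ref{eq:bloch} back from $\pi/2$, with $\phi=\Phi(\theta)-\Phi(\pi/4)$ as the variable, gives
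\begin{align}
u+iv&=\int_0^\infty(\rho-D\rho)\,e^{i\phi}d\phi\nonumber\\
&=i\rho-\rho_\phi-\int_0^\infty(\rho_{\phi\phi}+D\rho)\,e^{i\phi}d\phi .
\end{align}
With $m=1+x^2$, the first four $\phi$ derivatives of $\rho$ are
\[
\frac{-3x}{\lambda^2m^3},\ \ \frac{15x^2-3}{\lambda^3m^{9/2}},\ \ \frac{57x-105x^3}{\lambda^4m^6},\ \ \frac{57-942x^2+945x^4}{\lambda^5m^{15/2}} .
\]
For $x\ge1$, then, $\rho_{\phi\phi}$ is convex and decreases to zero. The product $D\rho$ also decreases to zero. Any function $q$ that decreases to zero satisfies $|\int_0^\infty q\cos\phi|\le q(0)$ and $0\le\int_0^\infty q\sin\phi\le2q(0)$, and the cosine integral is nonnegative if $q$ is convex. At $\theta=\pi/4$, where $\rho=1/(\sqrt8\lambda)$, we find
\begin{equation}
\label{eq:uv}
u\le3\rho^2+2\rho^3,\quad v\ge\rho-28\rho^3,\quad f\ge1-2\rho^2 .
\end{equation}
Moreover $\Phi=\frac\lambda2[\sqrt2+\ln(1+\sqrt2)]$, and $\Phi\le\Theta\le\Phi+0.3$ because $\Theta(0)<0.05$ and $\int v\le1/4$.

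At $\lambda=4$ these bounds give $|\Theta-3\pi/2|<0.19$, $v>0.069$, $u<0.025$, and $P<0.044$, so $Y<0$. At $\lambda=5.5$ they give $2\pi<\Theta<6.62$ and $u<0.0130<0.0131<Pf$, so $Y>0$. Let $\lambda_c$ be the largest zero of $Y$ between these two values. The quantity $(3\rho^2+2\rho^3)/P$ increases with $\lambda$ for $\lambda\ge4$, so $u<P$ at $\lambda_c$ as well. The scalar product $uu_o+vv_o+fY=P$ is conserved. At $\lambda_c$ it gives $vv_o\ge P-u>0$, and hence $v_o>0$.

By Eq.~\ref{eq:mirror}, $V(\frac\pi4,-\frac\pi4)=V(\frac\pi4,0)\sigma_zV(\frac\pi4,0)^{\mathsf T}\sigma_z$. Multiplying out shows that its first column is $(u_o-iv_o,-Y)$. Thus $A(\lambda,\pi/4)=-Y$, and in particular $1\in\cS$. The $\gamma$ derivative of $V(\gamma,\gamma-\frac\pi2)$ at $\pi/4$ is the commutator of the matrix of Eq.~\ref{eq:z} with $V$. At $\lambda_c$, where $V$ is diagonal, this gives $\partial_\gamma A=iv_o$. To leading order,
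\begin{equation}
A(\lambda,\tfrac\pi4-\epsilon)\simeq-c\,(\lambda-\lambda_c)^l-iv_o\epsilon
\end{equation}
for some integer $l\ge1$ and some $c>0$. By Rouch\'e's theorem, for small $\epsilon>0$ there is a zero with $\lambda-\lambda_c\sim e^{-i\pi/2l}(v_o\epsilon/c)^{1/l}$. It lies in the open lower half plane.

By (a) and the argument principle, the number of zeros in that half plane can change with $\gamma\in(0,\pi/4)$ only when a zero lies on the real axis. The number is positive just below $\pi/4$, and by (b) it is zero for small $\gamma$. So $A$ has a real zero for some $\gamma<\pi/4$. This is a special slope below $1$, and the proof of Eq.~\ref{eq:S} is complete.

We now turn to barriers. Let $\psi$ be the state of the $n$ qubits. Let $U_0$ and $\psi_0=(\eta\ket0+\xi\ket1)^{\otimes n}$ be the propagator and the state for $b=0$, so that
\begin{equation}
\label{eq:lab}
i\dot\eta=-\tfrac12(1-s)\xi,\qquad i\dot\xi=s\mu\xi-\tfrac12(1-s)\eta .
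\end{equation}
Duhamel's formula gives
\begin{equation}
\label{eq:duhamel}
\|\psi(t)-\psi_0(t)\|\le\int_0^t\|b\,\psi_0\|\,dt' .
\end{equation}
We have $|\xi|=|y_1\sin\frac\vartheta2-y_2\cos\frac\vartheta2|$, where $|y_1|>1/5$ and $|y_2|\le C/\tau$. With Eq.~\ref{eq:lab}, this shows that there is a constant $K$ such that, for $\tau\ge1$,
\begin{align}
\label{eq:far}
|\xi|&\ge c(1-s)&&\text{if }\tau-t\ge K,\\
\label{eq:near}
|\xi|,|\dot\xi|,|\ddot\xi|&\le C/\tau&&\text{if }\tau-t\le K .
\end{align}

Let $\Pi$ project onto $W\le2L$. For any one-qubit unitary $R$, with $R_{10}=\bra1R\ket0$,
\begin{align}
\label{eq:tail}
\|\Pi\psi_0\|&\le e^{-n|\xi|^2/8}\quad\text{if }n|\xi|^2\ge8L,\\
\label{eq:disks}
\|\Pi R^{\otimes n}\Pi\|&\le16^Le^{-cn|R_{10}|^2}.
\end{align}
Both bounds follow by inserting $2^{-W}=M^{\otimes n}$, where $M=\mathrm{diag}(1,\frac12)$, and using $\|\Pi2^W\|\le4^L$. For the first, this gives $4^L(1-\frac34|\xi|^2)^{n/2}$. For the second, it gives $16^L\|MRM\|^n$. A unit vector $e=(e_0,e_1)$ has $\|MRMe\|^2=1-\frac34|e_1|^2-\frac34|(RMe)_1|^2$ and $|R_{10}|\le\frac32|e_1|+|(RMe)_1|$, so $\|MRM\|\le1-c|R_{10}|^2$.

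By Eq.~\ref{eq:tail}, a barrier with $|b|\le h$ on $W\le2L$ changes the final state by at most
\begin{equation}
\label{eq:dwell}
h\int_0^\tau e^{1-n|\xi|^2/8L}\,dt .
\end{equation}
Suppose that $\mu\in\cS$ and $\tau=\tau_c$. By Eq.~\ref{eq:lab}, $\xi$ has a double zero at $t=\tau$ and at most simple zeros before. The time spent with $|\xi|\le r$ is then at most $C\sqrt r$. So Eq.~\ref{eq:dwell} is at most $Ch(L/n)^{1/4}$, which proves Eq.~\ref{eq:win}.

Suppose instead that $\mu\notin\cS$ and $\tau\geq1$. For $\tau-t\le K$ we have $|\xi|+|\dot\xi|\ge c/\tau$. This follows from Eqs.~\ref{eq:miss} and \ref{eq:near} when $\tau-t$ is below a small constant, and from Eq.~\ref{eq:lab} otherwise. Since $|\ddot\xi|\le C/\tau$, this range splits into a bounded number of intervals, on each of which either $|\xi|$ or a fixed real component of $\dot\xi$ exceeds $c/\tau$. With Eq.~\ref{eq:far}, the time spent with $|\xi|\le r$ is at most $C\tau r$. So Eq.~\ref{eq:dwell} is at most $Ch\tau\sqrt{L/n}$. The success amplitude for $b=0$ is at most $e^{-cn/\tau^2}\le C\tau/\sqrt n$, and Eq.~\ref{eq:small} follows. Runs with $\tau\le1$ fail as well, since Eq.~\ref{eq:lab} keeps $|\xi|\ge1/\sqrt2-1/4$.

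For a barrier near $n/4$, Stirling's formula and Pinsker's inequality bound the probability in $\psi_0$ of each weight in its support by $Cn^{-1/2}e^{-n(|\xi|^2-1/4)^2}$. Let $t_b$ be the time at which $\vartheta=\pi/3$. Since $|\xi|=\sin\frac\vartheta2+\cO(1/\tau)$, we have $||\xi|^2-\frac14|\ge(c|t-t_b|-C)/\tau$. Eq.~\ref{eq:duhamel} is then at most $C[\sum_wb(w)^2]^{1/2}n^{-1/4}(1+\tau/\sqrt n)$. This tends to zero uniformly for $\tau=\cO(\sqrt n)$, which completes the second result.

To prove Eqs.~\ref{eq:below} and \ref{eq:above}, we divide run times into short, long, and intermediate ones. Fix $\mu\notin\cS$, a large constant $\tau_0$, and a small constant $c_0$, and write $\nu=\sqrt n/\tau$. We call an amplitude \emph{negligible} if it is at most $n^{\cO(1)}(1+\tau)e^{-L}$. For large $n$ its square is then at most $(1+\tau)^2e^{-L}$.

In a short run, $\tau\le\tau_0$, the barrier cannot move the state far enough to correct the miss in Eq.~\ref{eq:miss}. Expand the success amplitude in a Dyson series in $b=\Pi b\Pi$. The term of order $k$ is at most $(h\tau)^k/k!$ times the largest value of $\prod_{j=0}^k\|\Pi R_j^{\otimes n}\Pi\|$. Here the $R_j$ are the free one-qubit propagators between insertions of $b$, and $R_0$ includes the rotation from $\ket0$ to $\ket+$. Since $|R_{10}|$ is subadditive under products, Eq.~\ref{eq:miss} shows that one factor has $|R_{10}|\ge c/(k+1)$. By Eq.~\ref{eq:disks}, the orders $k\le e^2h\tau_0+L$ contribute at most $e^{h\tau_0}16^Le^{-cn/h^2}$. This is negligible because $L\le 2h$ and $h^3=o(n)$. Each higher order is at most $e^{-k}$, so their sum is negligible too.

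In a long run, $\nu\le c_0h/\sqrt L$, the state arrives only when the transverse field is too weak to carry it through the barrier. Take $\sigma=C(1/\tau+\sqrt{L/n})$, which is below $1/2$ for large $n$. Eq.~\ref{eq:far} gives $n|\xi|^2\ge8L$ up to the time $t_\sigma=(1-\sigma)\tau$. By Eqs.~\ref{eq:duhamel} and \ref{eq:tail}, $\Pi\psi(t_\sigma)$ is negligible. We will show that $\ket{0^n}$, evolved backward to $t_\sigma$, stays in the range of $\Pi$.

Let $\varphi$ evolve on $[t_\sigma,\tau]$ under $H_\Pi=\Pi\hat H\Pi$, with $\varphi(\tau)=\ket{0^n}$. Since $H_\Pi$ is linear in $t$, the time derivatives of $\varphi$ obey
\begin{equation}
\label{eq:deriv}
i\varphi^{(k+1)}=H_\Pi\varphi^{(k)}+k\dot H_\Pi\varphi^{(k-1)} .
\end{equation}
Both $\|\Pi X\Pi\|$ and $\tau\|\dot H_\Pi\|$ are at most $C\sqrt{nL}$. We can therefore choose $\Gamma=C(\nu\sqrt L+L)$ larger than each of
\[
\mu L,\quad\sigma\|\Pi X\Pi\|,\quad\sigma\tau\|\dot H_\Pi\|,\quad(L\|\dot H_\Pi\|)^{1/2}.
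\]
At $t=\tau$ the Hamiltonian is diagonal, so $\varphi^{(k)}(\tau)$ is supported on $W\le k$. For $k\le L$ the barrier vanishes there, and Eq.~\ref{eq:deriv} gives $\|\varphi^{(k)}(\tau)\|\le(2\Gamma)^k$. Eq.~\ref{eq:deriv} is also a Schr\"odinger equation for $\varphi^{(k)}$ with a source. Induction on $k\le L$ therefore gives
\[
\|\varphi^{(k)}(t)\|\le\big[2\Gamma+(\tau-t)\|\dot H_\Pi\|\big]^k\le(3\Gamma)^k .
\]

Let $a_{j,k}$ be the norm of the part of $\varphi^{(k)}(t)$ with $W\ge L+j$. For $j\ge1$ the diagonal of $H_\Pi$ is at least $h/4$ on this part. For $j+k\le L$, projecting Eq.~\ref{eq:deriv} gives
\begin{equation}
\tfrac h4\,a_{j,k}\le a_{j-1,k+1}+\Gamma a_{j-1,k}+\Gamma^2a_{j-1,k-1},
\end{equation}
with the last term absent if $k=0$. Induction on $j$ yields $a_{j,k}\le(3\Gamma)^k(18\Gamma/h)^j$. For small $c_0$ and large $n$ we have $18\Gamma/h\le1/e$, so the amplitude of $\varphi$ at $W=2L$ is at most $e^{-L}$. Only this component contributes to $(\hat H-H_\Pi)\varphi$. Hence $\varphi(t_\sigma)$ is within $n\tau e^{-L}$ of the true backward evolution, and the success amplitude is negligible. This step did not use $\mu\notin\cS$, so slow annealing fails at the special slopes too.

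The intermediate runs have $\tau\ge\tau_0$ and $\nu\ge c_0h/\sqrt L$, so that $\nu^2/L\to\infty$. For $\tau-t\le K$, Eq.~\ref{eq:asym} gives
\begin{equation}
2\tau|\xi|\ge|\tau\vartheta-i\mu^{-2}|-\mu-\frac C\tau\ge\mu^{-2}-\mu-\frac C\tau .
\end{equation}
If $\mu<1$ and $\tau_0$ is large, this bound and Eq.~\ref{eq:far} give $n|\xi|^2\ge c\nu^2\ge8L$ throughout the run. The state never reaches the barrier, and by Eqs.~\ref{eq:duhamel} and \ref{eq:tail} the success amplitude is negligible. This completes the proof of Eq.~\ref{eq:below}.

Our last case is an intermediate run with $\mu>1$. Here the state can pass through $W\le2L$ before the run ends, and we must show that the barrier rarely captures it. Let $t_1$ be the first time at which $n|\xi|^2=8L$. If there is none, the previous argument applies. Up to $t_1$, the difference $\psi-\psi_0$ is negligible. Since $|\xi(t_1)|=o(1/\tau)$, Eqs.~\ref{eq:miss}, \ref{eq:far}, and \ref{eq:near} give $c\le\tau-t_1\le K$. We use two time scales,
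\[
\delta=C\sqrt L/\nu,\qquad\Delta=\nu^{-3/4}.
\]
Both $\Delta$ and $\delta/\Delta$ tend to zero because $2\beta>25\alpha$.

We first show that whatever leaves $W\le2L$ does not return. For $t\in[t_1,t_1+\Delta]$ and $t\le t'\le\tau$, Eq.~\ref{eq:lab} shows that the free one-qubit propagator from $t$ to $t'$ has
\[
R_{10}=\frac i{2\tau}\int_t^{t'}(\tau-r)e^{-i\mu(t'-r)}dr+\cO\Big(\frac{t'-t}{\tau^2}\Big).
\]
The integrand has an antiderivative of modulus $\mu^{-2}\sqrt{1+\mu^2(\tau-r)^2}$. Since $\tau-t\ge c$, we get $|R_{10}|\ge c(t'-t)/\tau$ when $\tau_0$ is large. If the constant in $\delta$ is large, Eqs.~\ref{eq:tail} and \ref{eq:disks} then give $\|\Pi U_0(t',t)\Pi\|\le e^{-L}$ for $t'\ge t+\delta$, and $\|\Pi\psi_0(t')\|\le e^{-L}$ for $t'\ge t_1+\delta$.

For any $t_2\in[t_1+\delta,t_1+\Delta]$, consider
\[
\chi=\psi_0(t_2)-i\int_{t_1}^{t_2-\delta}U_0(t_2,t)\,s\,b\,\psi(t)\,dt .
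\]
The free evolution of $\chi$ has a negligible part in $W\le2L$ at all later times. By Duhamel's formula, so does its true evolution. Up to a negligible vector, $\psi(t_2)-\chi$ is the omitted part of the integral. Therefore
\begin{equation}
\label{eq:capture}
\sqrt{p_n}\le h\int_{t_2-\delta}^{t_2}\|\Pi\psi\|\,dt+\text{negligible}.
\end{equation}

Next we show that the right side is small for some $t_2$. The reason is that the states $\psi(t)$ at different times are nearly orthogonal, while the range of $\Pi$ in the symmetric subspace has dimension only $2L+1$.

Let $|t-t_1|\le\Delta$, and take expectations in $\psi(t)$. The parts of $2X$ that lower and raise $W$ map $\psi$ to vectors of squared norm at most $n\langle W\rangle$ and $n\langle W+1\rangle$. Since $1-s\le C/\tau$, the quantity $\langle W+1\rangle^{1/2}$ changes at a rate of at most $C\nu$. It is $\cO(\sqrt L)$ at $t_1$, so it stays below $C\nu\Delta$. The same bounds, with $W^2\le nW$ and $h\le\sqrt n$, give
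\[
\|\dot{\hat H}\psi\|\le C\nu\langle W+1\rangle^{1/2}\le C\nu^2\Delta .
\]

The overlap $G(t,t')=\langle\psi(t)|\psi(t')\rangle$ satisfies
\[
(\partial_t+\partial_{t'})G=i(t-t')\bra{\psi(t)}\dot{\hat H}\ket{\psi(t')} .
\]
For $t,t'\in[t_1,t_1+\Delta]$, shifting both times back by $\Delta$ thus changes $G$ by at most $C\nu^2\Delta^3$. The shifted times precede $t_1$, where $\psi$ may be replaced by $\psi_0$. There $\xi$ and $\dot\eta$ are $o(1/\tau)$, and $\dot\xi$ is constant up to $o(1/\tau)$ with modulus at least $c/\tau$. The one-qubit overlap is then at most $1-c(t-t')^2/\tau^2$ in modulus, and so
\begin{equation}
|G(t,t')|\le e^{-c\nu^2(t-t')^2}+C\nu^2\Delta^3 .
\end{equation}

For a unit vector $e$, the integral of $|\langle e|\psi(t)\rangle|^2$ over $[t_1,t_1+\Delta]$ is at most the norm of the integral operator with kernel $G$. That norm is at most $\sup_t\int|G|\,dt'$. Summing over the $2L+1$ symmetric basis states gives
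\begin{equation}
\int_{t_1}^{t_1+\Delta}\|\Pi\psi\|^2dt\le CL\Big(\frac1\nu+\nu^2\Delta^4\Big)\le\frac{CL}\nu .
\end{equation}
Some subinterval of length $\delta$ carries at most a fraction $2\delta/\Delta$ of this integral. Using it in Eq.~\ref{eq:capture} with the Cauchy-Schwarz inequality, we obtain
\begin{equation}
p_n\le\frac{Ch^2\delta^2L}{\Delta\nu}\le Ch^2L^2\nu^{-9/4}\le CL^{25/8}h^{-1/4}.
\end{equation}
This proves Eq.~\ref{eq:above}.

Several questions remain open. We have not determined how many elements $\cS$ has. For $\mu>1$, Eq.~\ref{eq:above} bounds $\tau_p$ superpolynomially but leaves room for a polynomial $T_n$. Our tall barriers sit near the optimum, and those at $W=n/4$ \cite{Kong,BradyGap} are not covered.

We conclude that for the linear schedule the constant-time speedup belongs to a finite set of slopes, which is larger than the symmetry at $\mu=1$ suggests. Missing this set costs a time $\Theta(\sqrt n)$ when there is no barrier. With a barrier it can cost a superpolynomial time, and in that case running the algorithm adiabatically does not recover a polynomial one.

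\subsubsection*{Acknowledgements}
The model, the run time criteria, and the question about barriers are taken from Brady and van Dam \cite{Brady}, and the passage from one qubit to $n$ follows Refs.~\cite{Muthukrishnan,Brady}. Eq.~\ref{eq:TK} extends to complex run times the monotonicity behind the Tait-Kneser theorem \cite{Ghys}. Eq.~\ref{eq:E} is related to known integrals for products of parabolic cylinder functions \cite{Malyshev}. Iterating time derivatives to gain exponential accuracy is a standard idea in adiabatic theory \cite{Nenciu}.

\begin{thebibliography}{99}

\bibitem{Farhi2000} E.~Farhi, J.~Goldstone, S.~Gutmann, and M.~Sipser, arXiv:quant-ph/0001106 (2000).

\bibitem{Reichardt} B.~W.~Reichardt, in \emph{Proceedings of the 36th ACM Symposium on Theory of Computing} (2004), p.~502.

\bibitem{Kong} L.~Kong and E.~Crosson, arXiv:1511.06991 (2015).

\bibitem{BradyGap} L.~T.~Brady and W.~van~Dam, Phys.\ Rev.\ A \textbf{94}, 032309 (2016), arXiv:1601.01720.

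\bibitem{Braida} A.~Braida, E.~Bermot, and S.~Apers, arXiv:2606.23614 (2026).

\bibitem{Jansen} S.~Jansen, M.-B.~Ruskai, and R.~Seiler, J.\ Math.\ Phys.\ \textbf{48}, 102111 (2007).

\bibitem{Muthukrishnan} S.~Muthukrishnan, T.~Albash, and D.~A.~Lidar, Phys.\ Rev.\ X \textbf{6}, 031010 (2016).

\bibitem{Brady} L.~T.~Brady and W.~van~Dam, Phys.\ Rev.\ A \textbf{95}, 032335 (2017), arXiv:1611.02585.

\bibitem{Wiebe} N.~Wiebe and N.~S.~Babcock, New J.\ Phys.\ \textbf{14}, 013024 (2012).

\bibitem{BradyNear} L.~T.~Brady and W.~van~Dam, arXiv:1801.04349 (2018).

\bibitem{Vitanov} N.~V.~Vitanov and B.~M.~Garraway, Phys.\ Rev.\ A \textbf{53}, 4288 (1996).

\bibitem{Matus} F.~Matus, J.~St\v{r}ele\v{c}ek, and P.~Cejnar, arXiv:2302.11372 (2023).

\bibitem{FarhiFail} E.~Farhi, J.~Goldstone, S.~Gutmann, and D.~Nagaj, arXiv:quant-ph/0512159 (2005).

\bibitem{GarciaPintos} L.~P.~Garc\'ia-Pintos, L.~T.~Brady, J.~Bringewatt, and Y.-K.~Liu, Phys.\ Rev.\ Lett.\ \textbf{130}, 140601 (2023).

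\bibitem{Bapat} A.~Bapat and S.~Jordan, arXiv:1812.02746 (2018).

\bibitem{Werner} M.~Werner, M.~Jonsson, A.~Garc\'ia-S\'aez, A.~Riera, and T.~Albash, arXiv:2606.09706 (2026).

\bibitem{Chirka} E.~M.~Chirka, \emph{Complex Analytic Sets} (Kluwer, Dordrecht, 1989).

\bibitem{Ghys} \'E.~Ghys, S.~Tabachnikov, and V.~Timorin, Math.\ Intelligencer \textbf{35}, 61 (2013).

\bibitem{Malyshev} C.~Malyshev, arXiv:math/0106142 (2001).

\bibitem{Nenciu} G.~Nenciu, Commun.\ Math.\ Phys.\ \textbf{152}, 479 (1993).

\end{thebibliography}

\end{document}
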